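\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Dist}{\mathbf{D}}
\newcommand{\hel}{\mathrm{Hel}_4}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

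\begin{document}

\title[Optimal rates for the graphon particle system]{Optimal uniform in time convergence rates for the graphon particle system on dense and sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast heterogeneously interacting diffusions approach their graphon limit, uniformly in time. The drift is Lipschitz and dissipative, the noise is non-degenerate, and the initial states have four moments. For a fixed symmetric interaction matrix $w$, we compare an arbitrary set of particles with independent nonlinear diffusions. The relative entropy and the squared Wasserstein distance are bounded by the squared Hilbert--Schmidt norm of the corresponding block of $w+w^2$, plus a one-particle term. On a regular graph this is sharp for every set. On a random graph with degree scale $m$, the annealed error for $k$ out of $n$ particles is of order $k^2/n^2+k/m^2$, once vertices of excessive degree are disconnected. The Euler scheme with step $h$ approximates the stationary law of the graphon system with Wasserstein error $k/n+\sqrt k\,(m^{-1}+h+e^{-\kappa t})$. Each term is optimal, and neither the non-degeneracy nor the moment exponent can be relaxed.
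\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the accuracy of finite particle approximations to a graphon particle system over an unbounded time horizon. Given a symmetric measurable $G\colon[0,1]^2\to[0,1]$, that system consists of the independent diffusions
\begin{equation}\label{eq:graphon}
\begin{aligned}
d\bar X_u(t)&=\bar F_u(t,\bar X_u(t))\,dt+\sigma\,d\bar B_u(t),\qquad u\in[0,1],\\
\bar F_u(t,x)&:=f(x)+\int_0^1\int_{\R^d}b(x,y)\,G(u,v)\,\bar\mu_{v,t}(dy)\,dv,
\end{aligned}
\end{equation}
where $\bar\mu_{v,t}$ is the law of $\bar X_v(t)$. Its finite counterpart, for a matrix of weights $w$, is
\begin{equation}\label{eq:system}
dX_i(t)=A^w_i(X(t))\,dt+\sigma\,dB_i(t),\qquad A^w_i(x):=f(x_i)+\sum_{j=1}^n w_{ij}\,b(x_i,x_j),
\end{equation}
for $i=1,\dots,n$. Typically $w$ is the rescaled adjacency matrix of a random graph sampled from $G$.

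Bayraktar and Wu \cite{BW} analyzed the long time behavior of these systems for dense graphs, Lipschitz coefficients, a dissipativity margin $\kappa>0$, and initial states with four moments. For a piecewise Lipschitz graphon, they showed that the law of any $k$ particles stays within Wasserstein distance $C\sqrt{k/n}$ of its limit at all times \cite[Theorem 5.2]{BW}. They deduced that $k$ particles of the Euler scheme with step $h$ are, at time $t$, within
\begin{equation}\label{eq:BW}
C\sqrt k\,\big(n^{-1/2}+h^{1/2}+e^{-\kappa t/2}\big)
\end{equation}
of the stationary law of \eqref{eq:graphon} \cite[Corollary 6.2]{BW}. Graphs of vanishing density were left open in \cite[Remark 5.2(b)]{BW}. Such graphs are treated on bounded time intervals in \cite{BCW,OR}. Uniform-in-time concentration bounds are proved in \cite{BW2}, and a uniform-in-time limit of McKean--Vlasov type for particles on graphs in \cite{LP}.

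For the complete graph, Lacker \cite{La} discovered that the relative entropy of $k$ particles with respect to the limit has order $k^2/n^2$, rather than $k/n$. Uniform-in-time versions appear in \cite{LL,MRW,AL}. They rest on logarithmic Sobolev and transport inequalities and on a smallness condition for the interaction. The work closest to ours is that of Lacker, Yeung and Zhou \cite{LYZ}, who compare a set $S$ of $k$ particles of \eqref{eq:system} with suitable independent diffusions. For symmetric $w$ with largest entry $\delta$, they bound the relative entropy by
\begin{equation}\label{eq:LYZ}
C(\delta k+1)\Big(\sum_{i,j\in S}w_{ij}^2+\delta\sum_{i,j\in S}(w^2)_{ij}+\delta^2k\Big).
\end{equation}
They also bound the average over $S$, sharply when $k=O(1/\delta)$. They assume that the interaction is subgaussian, and their uniform-in-time results again need a logarithmic Sobolev inequality. Grass \cite{Gr} extended \eqref{eq:LYZ} to Fisher information on bounded time intervals and related it to graphon limits. All these sharp estimates use the BBGKY hierarchy.

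We keep the assumptions of \cite{BW}, take $\sigma$ invertible, and ask two questions.
\begin{enumerate}[1.]
\item For a given network and a given set of particles, what is the true distance from the independent approximation, uniformly in time?
\item What is the optimal form of \eqref{eq:BW}, for sparse as well as dense random graphs?
\end{enumerate}

Theorem \ref{thm:quenched} answers the first question. It bounds both the relative entropy and the squared Wasserstein distance, uniformly in time, by a quantity that is at most
\begin{equation}\label{eq:intro1}
C\Big(\sum_{i,j\in S}w_{ij}^2+\sum_{i,j\in S}(w^2)_{ij}^2+\delta^2k\Big).
\end{equation}
Compared with \eqref{eq:LYZ}, the factor $\delta k+1$ is gone and the middle term is smaller, since $(w^2)_{ij}\le C\delta$. The first two sums in \eqref{eq:intro1} are necessary for \emph{every} $w$ and \emph{every} $S$. No functional inequality, exponential moment, or smallness beyond $\kappa>0$ is assumed. On the other hand, \cite{LYZ} covers non-symmetric matrices and non-dissipative drifts, which we do not.

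Theorem \ref{thm:annealed} and Corollary \ref{cor:total} answer the second question. If edges are present with probabilities $\frac mnG(\frac in,\frac jn)$, then \eqref{eq:BW} can be replaced by
\begin{equation}\label{eq:intro2}
C\Big(\frac kn+\frac{\sqrt k}{m}+\sqrt k\,h+\sqrt k\,e^{-\kappa t}\Big),\qquad 1\le k\le n,\quad 1\le m\le n.
\end{equation}
The model of \cite{BW} is the case $m=n$, and there each of the three rates is squared for fixed $k$. In the sparse case, vertices of excessive degree have to be disconnected, since otherwise the error can be unbounded in time. This can be dispensed with when $b$ is bounded, and it changes nothing with high probability when $m\ge C\log n$. All four terms of \eqref{eq:intro2} are optimal. The bound fails for every singular $\sigma$, and it fails if only $q<4$ moments are assumed.

The proofs use no hierarchy. We estimate directly the conditional expectation of the drift error given the observed particles. To do so we resample one unobserved particle, or one edge, and hide the effect in a shift of the Brownian motions of the observed particles. For resampled particles, the resulting Girsanov densities add up to a single stochastic integral, and It\^o's isometry produces the entries of $w^2$.

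Several ingredients are borrowed. The role of the conditional drift comes from \cite{La}. Coupling by a change of measure goes back to \cite{ATW}; see also \cite{AC}. Resampling one coordinate is the Efron--Stein device, used for covariance identities in \cite{Ch} and for mean field correlations in \cite{Du}. Removing high degrees is familiar from \cite{FO}. As for the Euler scheme, strong order $1-\eps$ for bounded Lipschitz drifts on bounded intervals follows from the quadrature estimates of \cite{BDG}, a bias of order $h$ for strongly convex gradient-Lipschitz potentials is obtained in \cite{PW}, and a weak error $n^{-1}+h$ for exchangeable systems is obtained in \cite{FS}. We include a short proof of the particle-wise estimate that \eqref{eq:intro2} requires.

\subsection{Organization}
Section \ref{sec:model} sets out the assumptions. Section \ref{sec:quenched} treats a fixed interaction matrix, Section \ref{sec:annealed} treats random graphs, and Section \ref{sec:Euler} treats the Euler scheme. Lower bounds and counterexamples are in Section \ref{sec:optimal}. The proofs of the main results are in Section \ref{sec:proofs}, apart from a quadrature estimate proved in the appendix.

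\subsection{Notation}
Let $[n]:=\{1,\dots,n\}$ and $x_S:=(x_i)_{i\in S}$. The Euclidean norm is $|\cdot|$, also on $(\R^d)^S$, and $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm. A random vector $\zeta$ has law $\Law(\zeta)$ and $L^q$ norm $\|\zeta\|_q$. For a process, $\|\zeta\|_{q,*}:=\operatorname{ess\,sup}_{t\ge0}\|\zeta(t)\|_q$. With $W_q$ the Wasserstein distance and $H$ the relative entropy, put
\[
\Dist(P,Q):=W_2^2(P,Q)+H(P\,|\,Q).
\]
If $P,Q$ have densities $\mathsf p,\mathsf q$ with respect to a measure $\nu$, put
\[
\hel(P,Q):=\|\mathsf p^{1/4}-\mathsf q^{1/4}\|_{L^4(\nu)}.
\]
This is a metric. Since $x\mapsto|x^{1/4}-1|^4$ is convex, it does not increase when both measures are pushed forward by the same map. For $x,y\ge0$ we have $|x-y|^4\le|x^4-y^4|$ and $|x-y|^4\le(x^2-y^2)^2$, so
\begin{equation}\label{eq:hel}
\hel^4(P,Q)\le\int|\mathsf p-\mathsf q|\,d\nu,\qquad \hel^4(P,Q)\le\int(\sqrt{\mathsf p}-\sqrt{\mathsf q})^2\,d\nu\le H(P\,|\,Q).
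\end{equation}
The positive constants $C,c$ may change from line to line. They depend only on $d,f,b,\sigma$, on the numbers $M,\Lambda$ of Section \ref{sec:model}, and on the constants in Condition \ref{cond:Lip} when it is assumed. They never depend on $n,w,S,m,t$ or $h$.

\section{Model and assumptions}\label{sec:model}

The following hypotheses are those of \cite{BW}.

\medskip\noindent\textbf{Standing Assumptions:}
\begin{itemize}
\item The initial states and the $d$-dimensional Brownian motions are mutually independent, and $\sigma\in\R^{d\times d}$ is constant. The map $u\mapsto\bar\mu_{u,0}$ is measurable, and all initial states have fourth moment at most $M$.
\item The function $f$ is $K_f$-Lipschitz, and $|b(x,y)-b(x',y')|\le K(|x-x'|+|y-y'|)$ for some $K>0$.
\item We have $(x-x')\cdot(f(x)-f(x'))\le-c_0|x-x'|^2$, and $\kappa:=c_0-2K>0$.
\end{itemize}

\medskip
Under these assumptions \eqref{eq:graphon} is well posed and has uniformly bounded fourth moments, and $\bar\mu_{u,t}$ converges in $W_2$ to an invariant family $\bar\mu_{u,\infty}$ \cite[Propositions 2.1 and 3.1, Theorem 3.1]{BW}.

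Fix a number $\Lambda$ with $1<\Lambda<c_0/(2K)$, and put
\[
c_1:=c_0-\Lambda K,\qquad\theta:=K/c_1,\qquad\text{so that }\theta\Lambda<1.
\]
We call an $n\times n$ matrix $w$ \emph{admissible} if it is symmetric, its entries are non-negative, and its row sums are at most $\Lambda$. Its operator norm is then at most $\Lambda$. The matrix
\[
R:=\sum_{r\ge0}\theta^rw^r
\]
has row sums and operator norm at most $(1-\theta\Lambda)^{-1}$.

For deterministic admissible $w$, the natural independent approximation of \eqref{eq:system} is its \emph{independent projection} \cite{JPS,LYZ}:
\begin{equation}\label{eq:Y}
\begin{aligned}
dY_i(t)&=F^w_i(t,Y_i(t))\,dt+\sigma\,dB_i(t),\qquad Y_i(0)=X_i(0),\\
F^w_i(t,x)&:=f(x)+\sum_jw_{ij}\,\E\,b(x,Y_j(t)).
\end{aligned}
\end{equation}
This is \eqref{eq:graphon} for the step kernel with values $nw_{ij}$. Well-posedness of \eqref{eq:system} and \eqref{eq:Y} is classical. Write
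\[
P^w_{S,t}:=\Law(X_S(t)),\qquad Q^w_{S,t}:=\Law(Y_S(t))=\bigotimes_{i\in S}\Law(Y_i(t)).
\]

\begin{Proposition}\label{prop:moments}
For every admissible $w$ and $i\in[n]$, $\|X_i\|_{4,*}+\|Y_i\|_{4,*}\le C$.
\end{Proposition}

The proof is in Section \ref{sec:prelim}.

\section{Quenched propagation of chaos}\label{sec:quenched}

In this section the matrix $w$ is deterministic and admissible. Put
\begin{equation}\label{eq:E}
\gamma:=w+w^2,\qquad\beta_i:=\sum_j(R^2)_{ij}\gamma_{jj},\qquad\Ec_w(S):=\sum_{i,j\in S}\gamma_{ij}^2+\sum_{i\in S}\beta_i^2.
\end{equation}
The number $\beta_i$ accounts for the errors in the one-particle laws around $i$. The bounds on $R$ give
\begin{equation}\label{eq:beta}
\max_i\beta_i\le C\max_j\gamma_{jj}\le C\max_{i,j}w_{ij},\qquad\sum_i\beta_i^2\le C\sum_j\gamma_{jj}^2.
\end{equation}
In particular, $\Ec_w(S)$ is at most \eqref{eq:intro1}.

\begin{Theorem}\label{thm:quenched}
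Suppose $\sigma$ is invertible. For every $n$, every admissible $w$ and every non-empty $S\subset[n]$,
\[
\sup_{t\ge0}\Dist(P^w_{S,t},Q^w_{S,t})\le C\,\Ec_w(S).
\]
\end{Theorem}

The proof is in Section \ref{sec:pf-quenched}. By Example \ref{ex:gauss}, both bounds in the next corollary are attained up to constants: the first for every graph and every set, and the second for every matrix and every $k$.

\begin{Corollary}\label{cor:quenched}
Suppose $\sigma$ is invertible and $n\ge2$.
\begin{enumerate}[(a)]
\item Let $mw$ be the adjacency matrix of a simple $m$-regular graph. Let $e(S)$ be the number of edges inside $S$, and $\operatorname{cod}(i,j)$ the number of common neighbors of $i$ and $j$. Then
\[
\sup_{t\ge0}\Dist(P^w_{S,t},Q^w_{S,t})\le C\bigg(\frac{|S|+e(S)}{m^2}+\frac1{m^4}\sum_{i,j\in S,\ i\ne j}\operatorname{cod}(i,j)^2\bigg).
\]
\item If $w$ has zero diagonal, then for all $1\le k\le n$,
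\[
\binom nk^{-1}\sum_{|S|=k}\sup_{t\ge0}\Dist(P^w_{S,t},Q^w_{S,t})\le C\bigg(\frac{k(k-1)}{n(n-1)}\sum_{i,j}w_{ij}^2+\frac kn\sum_i\Big(\sum_jw_{ij}^2\Big)^2\bigg).
\]
\end{enumerate}
\end{Corollary}

\begin{proof}
In (a), $\gamma_{ii}=1/m$ and $(w^2)_{ij}=\operatorname{cod}(i,j)/m^2$. In (b), average \eqref{eq:E} over $S$ and note that $\|\gamma\|_{\HS}\le(1+\Lambda)\|w\|_{\HS}$. In both cases \eqref{eq:beta} controls the terms $\beta_i$.
\end{proof}

\begin{Remark}
The expression in (b) has the order computed in \cite{LYZ} for a Gaussian model. The upper bound proved there for general models is larger by the factor $\delta k+1$. To see the gain in (a), let $S$ be one side of a bipartite $m$-regular graph without $4$-cycles. Then (a) gives $Cn/m^2$. In \eqref{eq:LYZ} the last bracket alone has order $n/m$, as does the entropy bound for the whole system.
\end{Remark}

\section{Uniform-in-time convergence on random graphs}\label{sec:annealed}

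Let $g\in[0,1]^{n\times n}$ be symmetric and put $a:=g/n$. The weights are now generated in one of two ways.
\begin{enumerate}[(i)]
\item We take $w=a$, and set $m:=n$.
\item Let $p\in[1/n,1]$ and $m:=np$. Let $\xi_{ij}=\xi_{ji}$, $i\le j$, be Bernoulli$(pg_{ij})$ variables, independent of each other, of the initial states and of the Brownian motions. With $D_i:=\sum_j\xi_{ij}$, we take
\begin{equation}\label{eq:pruned}
w_{ij}:=\frac{\xi_{ij}}m\,\one\{D_i\le\Lambda m,\ D_j\le\Lambda m\}.
\end{equation}
\end{enumerate}
In both cases $w$ is admissible. For $p=1$ the indicator in \eqref{eq:pruned} always equals one, so both sampling schemes of \cite{BW} are included unchanged. The indicator is discussed further in Proposition \ref{prop:unpruned}.

In case (ii), let $E_{ij}:=\{\max(D_i,D_j)-\xi_{ij}+1\le\Lambda m\}$. This event does not depend on $\xi_{ij}$. From the definition and Chernoff's bound,
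\begin{equation}\label{eq:Eij}
w_{ij}=\frac{\xi_{ij}}m\one_{E_{ij}},\qquad\PP(D_i>\Lambda m)\le e^{-cm},\qquad\PP(E_{ij}^c)\le Ce^{-cm}.
\end{equation}

To compare with the graphon system we use the regularity condition of \cite[Theorem 5.2]{BW}.

\begin{Condition}\label{cond:Lip}
There is a partition of $[0,1]$ into finitely many intervals $I_r$ such that $u\mapsto\bar\mu_{u,0}$ is $W_2$-Lipschitz on each $I_r$ and $G$ is Lipschitz on each $I_r\times I_{r'}$. Moreover, $g_{ij}=G(\frac in,\frac jn)$ and $\Law(X_i(0))=\bar\mu_{i/n,0}$.
\end{Condition}

Let $P_{S,t}:=\E P^w_{S,t}$ be the annealed law of $X_S(t)$, and let $\bar\mu_{S,t}:=\bigotimes_{i\in S}\bar\mu_{i/n,t}$.

\begin{Theorem}\label{thm:annealed}
Suppose $\sigma$ is invertible, and let $S\subset[n]$ have $k\ge1$ elements.
\begin{enumerate}[(a)]
\item For every symmetric $g\in[0,1]^{n\times n}$,
\[
\sup_{t\ge0}\Dist(P_{S,t},Q^a_{S,t})\le C\Big(\frac{k^2}{n^2}+\frac k{m^2}\Big).
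\]
\item Under Condition \ref{cond:Lip},
\[
\sup_{t\ge0}\Dist(P_{S,t},\bar\mu_{S,t})\le C\Big(\frac{k^2}{n^2}+\frac k{m^2}\Big).
\]
\end{enumerate}
\end{Theorem}

The proof is in Section \ref{sec:pf-annealed}.

\begin{Remark}
Theorem \ref{thm:annealed} does not follow by averaging Theorem \ref{thm:quenched} over the graph. In case (ii) we have $\gamma_{ij}\le C/m$, and $\E\gamma_{ij}\le2/n$ for $i\ne j$. Averaging therefore gives
\[
\E\sup_{t\ge0}\Dist(P^w_{S,t},Q^w_{S,t})\le C\Big(\frac{k^2}{nm}+\frac k{m^2}\Big).
\]
Moreover, the random measure $Q^w_{S,t}$ can be at squared distance of order $k/m$ from $\bar\mu_{S,t}$, as in Example \ref{ex:degree}. These fluctuations cancel in the annealed law.
\end{Remark}

\section{Euler discretization}\label{sec:Euler}

For $h>0$ put $s_h:=h\lfloor s/h\rfloor$. The Euler scheme for \eqref{eq:system} is
\[
X^h_i(t)=X_i(0)+\int_0^tA^w_i(X^h(s_h))\,ds+\sigma B_i(t),\qquad i\in[n].
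\]
It has strong order one, although $f$ and $b$ need not be differentiable.

\begin{Theorem}\label{thm:Euler}
Let $\sigma$ be arbitrary. There is $h_0>0$ such that, for every $n$, every admissible $w$ and $h\le h_0$,
\[
\max_{i\in[n]}\sup_{t\ge0}\E|X^h_i(t)-X_i(t)|^2\le Ch^2.
\]
\end{Theorem}

\begin{Corollary}\label{cor:total}
Suppose $\sigma$ is invertible and Condition \ref{cond:Lip} holds. Let $w$ be as in Section \ref{sec:annealed}, $h\le h_0$ and $t\ge0$.
\begin{enumerate}[(a)]
\item For every $S\subset[n]$ with $k\ge1$ elements,
\[
W_2\big(\Law(X^h_S(t)),\bar\mu_{S,\infty}\big)\le C\Big(\frac kn+\frac{\sqrt k}m+\sqrt k\,h+\sqrt k\,e^{-\kappa t}\Big).
\]
\item The averaged laws satisfy
\[
W_1\Big(\frac1n\sum_{i=1}^n\Law(X_i^h(t)),\int_0^1\bar\mu_{u,\infty}\,du\Big)\le C\Big(\frac1m+h+e^{-\kappa t}\Big).
\]
If the partition in Condition \ref{cond:Lip} has a single interval, $W_1$ may be replaced by $W_2$.
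\end{enumerate}
\end{Corollary}

\begin{proof}
Let $z(t):=\sup_uW_2(\bar\mu_{u,t},\bar\mu_{u,\infty})$, which is bounded. Run $\bar X_u$ and its stationary version with the same Brownian motion and optimally coupled initial states. Since $\bar F_u$ is $(c_0-K)$-dissipative,
\[
z(t)\le e^{-(c_0-K)t}z(0)+K\int_0^te^{-(c_0-K)(t-s)}z(s)\,ds.
\]
Gronwall's lemma gives $z(t)\le z(0)e^{-\kappa t}$. Part (a) now follows from Theorem \ref{thm:annealed}(b) and from Theorem \ref{thm:Euler}, applied conditionally on $w$.

For (b), use (a) with $k=1$ and the convexity of $W_1$ and $W_2^2$. By \cite[Corollary 3.1(b)]{BW}, $u\mapsto\bar\mu_{u,t}$ is $W_2$-Lipschitz on each $I_r$, uniformly in $t\in[0,\infty]$. Hence $W_2(\bar\mu_{\lceil nu\rceil/n,\infty},\bar\mu_{u,\infty})$ is bounded, and it is at most $C/n$ outside a set of $u$ of measure $C/n$. That set is empty if there is a single interval.
\end{proof}

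\begin{Remark}
On a dense graph the scheme uses about $n^2t/h$ evaluations of $b$. For accuracy $\eps$ in a one-particle stationary law, this is $O(\eps^{-3}\log\frac1\eps)$ by Corollary \ref{cor:total}, against $O(\eps^{-6}\log\frac1\eps)$ by \eqref{eq:BW}.
\end{Remark}

The indicator in \eqref{eq:pruned} cannot be dropped in general. Take $f(x)=-3x$, $b(x,y)=y$, $G\equiv1$, $X_i(0)=1$ and $p<1/3$. With positive probability the graph is complete, and with weights $\xi_{ij}/m$ the conditional mean then equals $e^{(1/p-3)t}$. So the annealed second moment is unbounded. The next result gives two situations in which the indicator can be dropped.

\begin{Proposition}\label{prop:unpruned}
In case (ii), consider the system and its Euler scheme with weights $\xi_{ij}/m$. The Wasserstein bounds of Theorem \ref{thm:annealed} and Corollary \ref{cor:total} remain valid, possibly with a smaller $h_0$, in each of the following situations.
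\begin{enumerate}[(a)]
\item We have $m\ge C\log n$, and the laws are conditioned on the event $\mathcal D:=\{\max_iD_i\le\Lambda m\}$. This event has probability at least $1-n^{-2}$.
\item The function $b$ is bounded and $m\ge1$ is arbitrary.
\end{enumerate}
\end{Proposition}

Theorem \ref{thm:Euler} and Proposition \ref{prop:unpruned} are proved in Section \ref{sec:pf-Euler}.

\section{Optimality of the rates and of the assumptions}\label{sec:optimal}

In all the examples $f(x)=-3x$ and $K=1$, so that $\kappa=1$ and $1<\Lambda<3/2$. Unless stated otherwise, $d=1$, $\sigma=1$ and the initial states are $0$. The first example is a variant of the Gaussian models in \cite{La,LYZ}.

\begin{Example}[The matrix $\gamma$ and the term $k/n$]\label{ex:gauss}
Let $b(x,y)=y$ and let $w$ be admissible. As $t\to\infty$, the covariance matrices of the centered Gaussian laws $Q^w_{S,t}$ and $P^w_{S,t}$ tend to $\frac16\mathrm{Id}$ and $\frac16(\mathrm{Id}+\Gamma)$, where $\Gamma$ is the $S\times S$ block of $\sum_{r\ge1}3^{-r}w^r$. The eigenvalues $x_l$ of $\Gamma$ lie in $[-\frac13,1]$. The limits of $W_2^2$ and $H$ are
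\[
\frac16\sum_l\big(\sqrt{1+x_l}-1\big)^2\qquad\text{and}\qquad\frac12\sum_l\big(x_l-\log(1+x_l)\big).
\]
Both are at least $c\|\Gamma\|_{\HS}^2\ge c\sum_{i,j\in S}\gamma_{ij}^2$, because $w$ has non-negative entries. For $G\equiv1$ and $p=1$ this lower bound has order $k^2/n^2$.
\end{Example}

\begin{Example}[The term $\sqrt k/m$]\label{ex:degree}
Let $b\equiv1$ and $G\equiv\frac12$, in case (ii), and put $s_i:=\sum_jw_{ij}$. Given the graph, the stationary law of $X_i$ is $\mathcal N(s_i/3,1/6)$, while $\bar\mu_{u,\infty}=\mathcal N(1/6,1/6)$. We have $\E(D_i/m-\frac12)^2\ge1/(4m)$. By \eqref{eq:Eij}, the non-negative variable $D_i/m-s_i$ has mean at most $Ce^{-cm}$, and its third moment is bounded. Hence $\E(s_i-\frac12)^2\ge c/m$ for large $m$.

The annealed second moment of $X_i$ about $1/6$ thus exceeds that of $\bar\mu_{u,\infty}$ by at least $c/m$ in the limit, so the two laws are at $W_2$ distance at least $c/m$. Summing over coordinates gives $\lim_tW_2^2(P_{S,t},\bar\mu_{S,t})\ge ck/m^2$. Talagrand's inequality for the Gaussian measure $\bar\mu_{S,t}$ gives the same lower bound for the entropy.
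\end{Example}

\begin{Example}[The terms $\sqrt k\,h$ and $\sqrt k\,e^{-\kappa t}$]
If $b=0$, the Euler chain has stationary variance $1/(6-9h)$ instead of $1/6$. This gives an error of at least $c\sqrt k\,h$. If $b(x,y)=x+y$, $G\equiv1$, $p=1$ and the initial states equal $1$, then $\E X_i(t)=e^{-t}$, while $\bar\mu_{u,\infty}$ is centered. Hence $W_2(P_{S,t},\bar\mu_{S,\infty})\ge\sqrt k\,e^{-\kappa t}$.
\end{Example}

\begin{Example}[Singular noise]
Let $d$ be arbitrary and let $v$ be a unit vector with $\sigma^\top v=0$. Take $b(x,y)=y$, $G\equiv1$, $p=1$ and $X_i(0)=\epsilon_iv$, where the $\epsilon_i$ are independent symmetric signs with average $\bar\epsilon$. At $t=\log2$ we have $v\cdot X_i(t)=(\epsilon_i+\bar\epsilon)/8$. This is at distance $|\bar\epsilon|/8$ from the set $\{\pm1/8\}$, which carries $v\cdot\bar X_u(t)$. Hence $W_2(P_{S,t},\bar\mu_{S,t})\ge\frac18\sqrt{k/n}$. So the rate $\sqrt{k/n}$ of \cite{BW} is optimal exactly when $\sigma$ is singular.
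\end{Example}

\begin{Example}[Fewer than four moments]
Given $2\le q<4$, choose $q'\in(q,4)$ and $\eps>0$ with $q'(\frac14+\eps)<1$. Take $b(x,y)=x$, $G\equiv\frac12$, and case (ii) with $p=1$. Let the initial law give mass proportional to $2^{-lq'}$ to $2^l$, $l\ge1$, so that its $q$-th moment is finite. Given the graph, $X_1(1)$ is $e^{-3+D_1/n}X_1(0)$ plus an independent centered Gaussian of variance at most $1$. The limit has the same form with $\frac12$ in place of $D_1/n$.

Consider the $1$-Lipschitz function $\psi(x):=(\operatorname{dist}(x,\{e^{-5/2}2^l:l\ge1\})-n^\eps)_+$. Its $L^2$ norm under the limit law decays faster than any power of $n$. Choose $l$ with $n^{1/2+2\eps}\le2^l<2n^{1/2+2\eps}$. With probability at least $cn^{-q'(1/2+2\eps)}$, we have $X_1(0)=2^l$, $\sqrt n(D_1/n-\frac12)\in[1,2]$, and the Gaussian lies in $[-1,1]$. On this event $\psi(X_1(1))\ge1$ for large $n$. Therefore $W_2(\Law(X_1(1)),\bar\mu_{1/n,1})\ge cn^{-q'(1/4+\eps)}$, which is not $O(1/n)$.
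\end{Example}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminary estimates}\label{sec:prelim}

Let $w$ be admissible. A Borel map $A\colon[0,\infty)\times(\R^d)^n\to(\R^d)^n$, with $A(\cdot,0)$ locally bounded, is called a \emph{$w$-drift} if, writing $e_l:=|x_l-x'_l|$,
\begin{equation}\label{eq:wdrift}
\begin{aligned}
(x_l-x_l')\cdot(A_l(t,x)-A_l(t,x'))&\le e_l\big(-c_1e_l+K(we)_l\big),\\
|A_l(t,x)-A_l(t,x')|&\le(K_f+\Lambda K)e_l+K(we)_l.
\end{aligned}
\end{equation}
This holds if each component is either $A^w_l(x)$ or $F^w_l(t,x_l)$. A drift whose components are all of the form $F^w_l(t,x_l)$ or $\bar F_u(t,x_l)$ is a $0$-drift. In equations for $(\R^d)^n$-valued processes, $\sigma$ acts on each component.

For continuous $\eta\colon[0,\infty)\to[0,\infty)^n$ put
\[
(\Kc\eta)(t):=K\int_0^te^{-c_1(t-s)}w\eta(s)\,ds,\qquad\Rc\eta:=\sum_{r\ge0}\Kc^r\eta.
\]
The operator $\Kc$ is monotone, and its norm for the uniform norm on any bounded interval is at most $\theta\Lambda<1$. Hence $\Kc\Rc\eta\le\Rc\eta$, and $e\le\eta+\Kc e$ implies $e\le\Rc\eta$, componentwise. For random $\eta$, Minkowski's inequality gives
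\begin{equation}\label{eq:R}
\|(\Rc\eta)_l\|_{q,*}\le\sum_jR_{lj}\|\eta_j\|_{q,*},\qquad\|\Rc\eta\|_{q,*}\le(1-\theta\Lambda)^{-1}\|\eta\|_{q,*}.
\end{equation}

\begin{Lemma}\label{lem:compare}
Let $A$ be a $w$-drift. Let $U,V$ be continuous processes such that $U-V$ is absolutely continuous, vanishes at $0$, and satisfies $(U-V)'=A(t,U)-A(t,V)+\rho$. Then
\[
|U_l-V_l|\le(\Rc\eta)_l,\qquad\text{where }\eta_l(t):=\int_0^te^{-c_1(t-s)}|\rho_l(s)|\,ds.
\]
In particular $\|U_l-V_l\|_{q,*}\le c_1^{-1}\sum_jR_{lj}\|\rho_j\|_{q,*}$. The same holds on any interval $[0,t_0]$.
\end{Lemma}

\begin{proof}
By \eqref{eq:wdrift}, $e_l:=|U_l-V_l|$ satisfies $e_l'\le-c_1e_l+K(we)_l+|\rho_l|$ almost everywhere. Integrating gives $e\le\eta+\Kc e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moments}]
Define
\begin{equation}\label{eq:OU}
dO_l=-O_l\,dt+\sigma\,dB_l,\qquad O_l(0)=X_l(0),
\end{equation}
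so that $\|O_l\|_{4,*}\le C$. Lemma \ref{lem:compare} for $X$ and $O$, with $\rho=A^w(O)+O$, gives the bound for $X$. Next let $z:=\max_l\sup_{t\le t_0}\|Y_l(t)\|_4<\infty$. Then $\|F^w_l(t,O_l)+O_l\|_4\le C+\Lambda Kz$ for $t\le t_0$. Lemma \ref{lem:compare} for the $0$-drift $F^w$ gives $z\le C+\theta\Lambda z$. Thus $z\le C$ for every $t_0$.
\end{proof}

The next lemma shows that conditional expectations are stable in the metric $\hel$.

\begin{Lemma}\label{lem:stable}
Let $P,Q$ be probability measures on the same space, $Z$ and $\phi$ vector-valued measurable functions, and $\pi$ a measurable map. Then
\begin{equation}\label{eq:holder}
\Big|\int Z\cdot\phi\,d(P-Q)\Big|\le4\,\|Z\|_{L^4(P+Q)}\,\hel(P,Q)\,\|\phi\|_{L^2(P+Q)},
\end{equation}
\begin{equation}\label{eq:stable}
\|\E_P[Z\,|\,\pi]\|_{L^2(P)}\le4\,\|\E_Q[Z\,|\,\pi]\|_{L^2(Q)}+18\,\|Z\|_{L^4(P+Q)}\,\hel(P,Q).
\end{equation}
\end{Lemma}

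\begin{proof}
We have $|\mathsf p-\mathsf q|\le4(\mathsf p+\mathsf q)^{1/4}\,|\mathsf p^{1/4}-\mathsf q^{1/4}|\,(\mathsf p+\mathsf q)^{1/2}$. H\"older's inequality with exponents $4,4,2$ gives \eqref{eq:holder}.

Let $\bar{\mathsf p},\bar{\mathsf q}$ be densities of the restrictions of $P,Q$ to the $\sigma$-field generated by $\pi$, and let $\Omega_0:=\{\bar{\mathsf q}>16\bar{\mathsf p}\}$. On $\Omega_0$ we have $\bar{\mathsf p}\le|\bar{\mathsf p}^{1/4}-\bar{\mathsf q}^{1/4}|^4$. Therefore $P(\Omega_0)\le\hel^4(P,Q)$, and
\[
\|\one_{\Omega_0}\E_P[Z\,|\,\pi]\|_{L^2(P)}\le\|Z\|_{L^4(P)}\hel(P,Q).
\]
If $\phi$ is a function of $\pi$ that vanishes on $\Omega_0$ and $\|\phi\|_{L^2(P)}\le1$, then $\|\phi\|_{L^2(Q)}\le4$. By \eqref{eq:holder},
\[
\int Z\cdot\phi\,dP\le4\|\E_Q[Z\,|\,\pi]\|_{L^2(Q)}+4\sqrt{17}\,\|Z\|_{L^4(P+Q)}\hel(P,Q).
\]
Taking the supremum over $\phi$ proves \eqref{eq:stable}.
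\end{proof}

\begin{Lemma}\label{lem:girsanov}
Let $B$ be a Brownian motion of any dimension for a filtration $(\mathcal F_s)$. Let $V_0$ be $\mathcal F_0$-measurable, and let $u$ be progressively measurable with $\Jc:=\int_0^t|u|^2\,ds<\infty$ a.s. Let $P$ and $Q$ be the laws of $(V_0,B+\int_0^\cdot u\,ds)$ and $(V_0,B)$ on $[0,t]$. Then, with a universal constant $C$,
\[
H(P\,|\,Q)\le\tfrac12\E\Jc,\qquad\hel^4(P,Q)\le C\,\E\Jc^2.
\]
\end{Lemma}

\begin{proof}
Let $\mathsf M:=\int_0^\cdot u\cdot dB$ and $\tau:=t\wedge\inf\{s:|\mathsf M_s|\vee\langle\mathsf M\rangle_s\ge r\}$, and put $L:=\exp(-\mathsf M_\tau-\frac12\langle\mathsf M\rangle_\tau)$. Define $P_r$ as $P$, with $u\one_{[0,\tau]}$ in place of $u$. By Girsanov's theorem, $P_r$ and $Q$ are the images of $\PP$ and $L\,\PP$ under the same map. Hence $H(P_r\,|\,Q)\le-\E\log L\le\frac12\E\Jc$. Letting $r\to\infty$ gives the first bound, by lower semicontinuity.

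Now take $r=1$. Since $|\log L|\le3/2$,
\[
\hel^4(P_1,Q)\le\E|L^{1/4}-1|^4\le C\,\E[\mathsf M_\tau^4+\langle\mathsf M\rangle_\tau^2].
\]
By \eqref{eq:hel}, $\hel^4(P,P_1)\le2\PP(\tau<t)\le2\E[\mathsf M_\tau^4+\langle\mathsf M\rangle_\tau^2]$. The triangle and Burkholder--Davis--Gundy inequalities give the second bound.
\end{proof}

From here until Section \ref{sec:pf-Euler}, $\sigma$ is invertible. The following lemma moves a set $T$ of particles to prescribed positions by shifting only their own Brownian motions.

\begin{Lemma}\label{lem:steer}
Let $A$ be a $w$-drift and $dV=A(s,V)\,ds+\sigma\,dB$. Fix $t\ge0$ and $T\subset[n]$, and put $\chi(s):=e^{s-t}$. Let $y=(y_l)_{l\in T}$ be adapted and absolutely continuous with $y(0)=0$. Let $\bar e$ be a continuous $[0,\infty)^n$-valued process with $\Kc\bar e\le\bar e$ and $|y_l|\le\bar e_l$ for $l\in T$.

Then there is a progressively measurable $u$, with $u_l=0$ for $l\notin T$, such that the solution $\check V$ started from $V(0)$ and driven by $B+\int_0^\cdot u\,ds$ satisfies $\check V_T(t)=V_T(t)+y(t)$. Moreover, on $[0,t]$,
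\[
|\check V_l-V_l|\le\chi\bar e_l\quad(l\in[n]),\qquad|u_l|\le C\chi\big(|y_l'|+\bar e_l+(w\bar e)_l\big)\quad(l\in T).
\]
\end{Lemma}

\begin{proof}
The construction is pathwise. Put $\check V_l:=V_l+\chi y_l$ for $l\in T$. For $l\notin T$, solve $d\check V_l=A_l(s,\check V)\,ds+\sigma\,dB_l$ with $\check V_l(0)=V_l(0)$. Then $\check V$ is driven by $B+\int_0^\cdot u\,ds$, where
\begin{equation}\label{eq:u}
\sigma u_l=(\chi y_l)'+A_l(s,V)-A_l(s,\check V),\qquad l\in T.
\end{equation}
Let $e_l:=|\check V_l-V_l|$. We have $e_l\le\chi\bar e_l$ for $l\in T$, and $e_l\le(\Kc e)_l$ for $l\notin T$, as in Lemma \ref{lem:compare}. Since $\chi$ is increasing, $\Kc(\chi\bar e)\le\chi\Kc\bar e\le\chi\bar e$. Hence $(e-\chi\bar e)_+\le\Kc(e-\chi\bar e)_+$, which forces $e\le\chi\bar e$. The bound on $u$ follows from \eqref{eq:u} and \eqref{eq:wdrift}.
\end{proof}

We use the mimicking theorem \cite[Corollary 3.7]{BS} in the following form. Suppose $dU=\mathsf a\,ds+\sigma\,dB$, where $\mathsf a$ is adapted and $\E\int_0^t|\mathsf a|\,ds<\infty$ for all $t$. Then there is a Borel function $\hat{\mathsf a}$ with $\hat{\mathsf a}(s,U(s))=\E[\mathsf a(s)\,|\,U(s)]$ for almost every $s$, and there is a weak solution of $d\tilde U=\hat{\mathsf a}(s,\tilde U)\,ds+\sigma\,d\tilde B$ with $\Law(\tilde U(s))=\Law(U(s))$ for all $s$.

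\begin{Lemma}\label{lem:perturb}
Let $A$ be a $w$-drift, let $\rho$ be progressively measurable with $\|\rho\|_{2,*}<\infty$, and let
\[
dU=(A(s,U)+\rho)\,ds+\sigma\,dB,\qquad dV=A(s,V)\,ds+\sigma\,dB,\qquad U(0)=V(0)\in L^2.
\]
Put $P:=\Law(U(t))$ and $Q:=\Law(V(t))$.
\begin{enumerate}[(a)]
\item We have $H(P\,|\,Q)\le C\|\rho\|_{2,*}^2$ and $\hel(P,Q)\le C\|\rho\|_{4,*}$.
\item If $w=0$ and $\|\E[\rho(s)\,|\,U(s)]\|_2\le\eps$ for all $s$, then $W_2(P,Q)\le\eps/c_1$ and $H(P\,|\,Q)\le C\eps^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Apply Lemma \ref{lem:steer} with $T=[n]$, $y=U-V$, and $\bar e=\Rc\eta$ from Lemma \ref{lem:compare}. Then $\check V(t)=U(t)$ and $|u|\le C\chi(|\rho|+|\bar e|)$. By \eqref{eq:R} and Minkowski's inequality, $\|\int_0^t|u|^2ds\|_{q/2}\le C\|\rho\|_{q,*}^2$ for $q=2,4$. The vectors $\check V(t)$ and $V(t)$ are the same measurable function of the initial state and the driving path, so Lemma \ref{lem:girsanov} applies.

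(b) By the mimicking theorem we may assume, without changing $P$ or $Q$, that $\|\rho\|_{2,*}\le\eps$. The entropy bound is then (a). Since $w=0$, Lemma \ref{lem:compare} gives $\|U(t)-V(t)\|_2\le\|\eta(t)\|_2\le\eps/c_1$.
\end{proof}

\subsection{Proofs for Section \ref{sec:quenched}}\label{sec:pf-quenched}

Fix an admissible $w$. The drift error of particle $i$ is
\[
Z_i(t,x):=A^w_i(x)-F^w_i(t,x_i)=\sum_jw_{ij}\big(b(x_i,x_j)-\E\,b(x_i,Y_j(t))\big).
\]
We abbreviate $Z_i(t,X(t))$ to $Z_i(X)$, and similarly for other processes. Note that
\begin{equation}\label{eq:ZLip}
|Z_i(t,x)-Z_i(t,x')|\le2\Lambda K|x_i-x_i'|+K\sum_jw_{ij}|x_j-x_j'|.
\end{equation}
The process $X_S$ has drift $F^w_S(t,X_S)+Z_S(X)$. By Lemma \ref{lem:perturb}(b), applied on the index set $S$, Theorem \ref{thm:quenched} is a consequence of the following estimate.

\begin{Proposition}\label{prop:drift}
For all $t\ge0$ and $S\subset[n]$, $\|\E[Z_S(X)\,|\,X_S(t)]\|_2^2\le C\,\Ec_w(S)$.
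\end{Proposition}

\begin{proof}
Put $N:=wR$ and $\alpha_i:=\sum_jR_{ij}\gamma_{jj}$. Then $R=\mathrm{Id}+\theta N$, $\beta=R\alpha$, and $\gamma_{ii}\le\alpha_i\le\beta_i\le C$. Define $Z_i^\circ$ as $Z_i$, but with $\E\,b(x_i,X_j(t))$ in place of $\E\,b(x_i,Y_j(t))$. It also satisfies \eqref{eq:ZLip}, and
\begin{equation}\label{eq:ZZ}
|Z_i-Z_i^\circ|\le K(wz)_i,\qquad z_j:=\sup_{t\ge0}W_2\big(\Law(X_j(t)),\Law(Y_j(t))\big).
\end{equation}
Fix $t$ and $i\in S$, and let $T:=S\setminus\{i\}$. In Steps 1--4 we prove
\begin{equation}\label{eq:key}
\|\E[Z_i^\circ(X)\,|\,X_S(t)]\|_2^2\le C\alpha_i^2+C\sum_{l\in S}\big(N_{il}^2+(N^2)_{il}^2\big).
\end{equation}

\smallskip\noindent\emph{Step 1: making particle $i$ autonomous.}
Let $U$ solve \eqref{eq:system}, with the same initial states and Brownian motions, but with the drift of particle $i$ replaced by $F^w_i(s,U_i)$. The drift of $U$ is a $w$-drift, and $U_i=Y_i$.

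Given $Y_l$, the terms of $Z_l(Y)$ with $j\ne l$ are independent and centered, with conditional $L^4$ norms at most $Cw_{lj}$. The term $j=l$ has $L^4$ norm at most $Cw_{ll}$. Hence $\|Z_l(Y)\|_{4,*}\le C(\sum_jw_{lj}^2)^{1/2}\le C\gamma_{ll}^{1/2}$. By Lemma \ref{lem:compare},
\[
\|X_l-Y_l\|_{4,*}+\|U_l-Y_l\|_{4,*}\le C\sum_jR_{lj}\gamma_{jj}^{1/2}.
\]
The right side also bounds $z_l$. Using \eqref{eq:ZLip}, \eqref{eq:ZZ}, the entrywise bound $wR\le R/\theta$ and the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq:Z4}
\|Z_i(X)\|_{4,*}+\|Z_i(U)\|_{4,*}+\|Z^\circ_i(X)\|_{4,*}+\|Z_i^\circ(U)\|_{4,*}\le C\alpha_i^{1/2}.
\end{equation}
The process $U$ solves \eqref{eq:system} with the extra drift $-Z_i(U)$ in coordinate $i$. Lemmas \ref{lem:compare} and \ref{lem:perturb}(a) therefore give
\begin{equation}\label{eq:UX}
\|U_l-X_l\|_{4,*}\le CR_{li},\qquad\hel\big(\Law(U(t)),\Law(X(t))\big)\le C\alpha_i^{1/2}.
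\end{equation}
Put $\zeta:=Z_i^\circ(t,U(t))$. By \eqref{eq:stable} with $\pi(x)=x_S$, together with \eqref{eq:Z4} and \eqref{eq:UX},
\begin{equation}\label{eq:step1}
\|\E[Z_i^\circ(X)\,|\,X_S(t)]\|_2\le4\|\E[\zeta\,|\,U_S(t)]\|_2+C\alpha_i.
\end{equation}

\smallskip\noindent\emph{Step 2: resampling one particle.}
Let $\omega_j:=(X_j(0),B_j)$, and let $\omega'$ be an independent copy of $\omega=(\omega_j)_{j\in[n]}$. A superscript $(j)$ indicates that $\omega_j$ has been replaced by $\omega_j'$. Let $v:=O_j-O_j^{(j)}$, with $O$ from \eqref{eq:OU}.

Add $v$ to the $j$-th coordinate of $U^{(j)}$ and compare the result with $U$. The Brownian terms and the initial states cancel, so Lemma \ref{lem:compare} applies with $|\rho_l|\le C(\one_{l=j}+w_{lj})|v|$. Consequently $|U_l-U_l^{(j)}|\le\bar e^j_l$, where $\bar e^j:=\Rc\eta^j$ and
\[
\eta^j_l(s):=\one_{l=j}|v(s)|+C(\one_{l=j}+w_{lj})\int_0^se^{-c_1(s-r)}|v(r)|\,dr.
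\]
The process $\bar e^j$ is a symmetric function of $(\omega_j,\omega'_j)$ alone. By \eqref{eq:R},
\begin{equation}\label{eq:ebar}
\|\bar e^j_l\|_{4,*}\le CR_{lj},\qquad\|(w\bar e^j)_l\|_{4,*}\le CN_{lj}.
\end{equation}

\smallskip\noindent\emph{Step 3: a martingale decomposition.}
Order $[n]$ so that $i$ comes first, then the elements of $S^c$, and then those of $T$. Let $\mathcal H_j$ be generated by the pairs $(\omega_l,\omega_l')$ with $l$ up to and including $j$ in this order. For $j\ne i$ put
\[
\Delta_j:=\E[\zeta-\zeta^{(j)}\,|\,\mathcal H_j].
\]
Exchanging $\omega_j$ and $\omega_j'$ changes the sign of $\Delta_j$, so the $\Delta_j$ are martingale differences. For $j\ne i$ we have $U_i^{(j)}=U_i$, so \eqref{eq:ZLip} and \eqref{eq:ebar} give
\begin{equation}\label{eq:Delta}
\|\Delta_j\|_4\le CN_{ij}.
\end{equation}
The variables $\E[\Delta_j\,|\,\omega]$ are the increments of the Doob martingale of $\zeta$. Hence, for any bounded $\R^d$-valued function $\phi$ such that $\Phi:=\phi(U_S(t))$ has $\|\Phi\|_2\le1$,
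\begin{equation}\label{eq:decomp}
\E[\zeta\cdot\Phi]=\E\big[\E[\zeta\,|\,\omega_i]\cdot\Phi\big]+\sum_{j\in T}\E[\Delta_j\cdot\Phi]+\sum_{j\notin S}\E[\Delta_j\cdot\Phi].
\end{equation}
The process $X^{(i)}$ has the law of $X$ and is independent of $\omega_i$, while $Y_i$ is a function of $\omega_i$. Thus
\[
\E[\zeta\,|\,\omega_i]=\sum_lw_{il}\,\E\big[b(Y_i(t),U_l(t))-b(Y_i(t),X_l^{(i)}(t))\,\big|\,\omega_i\big].
\]
By \eqref{eq:ebar} and \eqref{eq:UX}, $\|U_l-X_l^{(i)}\|_{4,*}\le CR_{li}$. So the first term of \eqref{eq:decomp} is at most $CN_{ii}$. By orthogonality and \eqref{eq:Delta}, the second term is at most $C(\sum_{j\in T}N_{ij}^2)^{1/2}$.

\smallskip\noindent\emph{Step 4: the unobserved particles.}
Let $j\notin S$. Apply Lemma \ref{lem:steer} with $V=U^{(j)}$, $y=(U-U^{(j)})_T$ and $\bar e=\bar e^j$, and call the resulting shift $u^j$. As particle $i$ is autonomous, the steered process satisfies $\check V_S(t)=U_S(t)$. By \eqref{eq:wdrift}, $|y'_l|\le C(\bar e^j_l+(w\bar e^j)_l)$. Since $R_{lj}=\theta N_{lj}$ for $l\in T$, we get
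\begin{equation}\label{eq:ubar}
|u_l^j|\le\bar u^j_l:=C\chi\big(\bar e_l^j+(w\bar e^j)_l\big),\qquad\|\bar u_l^j(s)\|_4\le C\chi(s)N_{lj},\qquad l\in T.
\end{equation}
Put $\Jc_j:=\sum_{l\in T}\int_0^t(\bar u_l^j)^2\,ds$ and $\iota_j:=\one\{\Jc_j\le1\}$. These are symmetric functions of $(\omega_j,\omega_j')$, and $\|\Jc_j\|_2\le C\sum_{l\in T}N_{lj}^2$. The variables $(1-\iota_j)\Delta_j$ are again martingale differences. Since $N$ is symmetric with non-negative entries,
\begin{equation}\label{eq:large}
\Big\|\sum_{j\notin S}(1-\iota_j)\Delta_j\Big\|_2^2\le\sum_{j\notin S}\E[\Jc_j|\Delta_j|^2]\le C\sum_{l\in T}\sum_jN_{ij}^2N_{lj}^2\le C\sum_{l\in T}(N^2)_{il}^2.
\end{equation}

It remains to treat $\iota_j\Delta_j$. Let $\Gc$ be generated by $X(0)$, $B_{T^c}$ and $\omega'$, and work in the filtration generated by $\Gc$ and $B_T$. There $B_T$ is a Brownian motion and $u^j$ is adapted. For $j\notin S$, the variables $\Delta_j$, $\iota_j$ and $\bar u^j$ are $\Gc$-measurable. Put
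\[
L_j(s):=\exp\Big(-\iota_j\sum_{l\in T}\int_0^su_l^j\cdot dB_l-\frac{\iota_j}2\int_0^s|u^j|^2\,dr\Big),\qquad s\le t.
\]
Since $\iota_j\int_0^t|u^j|^2dr\le1$, this is a martingale and $\E[L_j(s)^2\,|\,\Gc]\le e$. Exchanging $\omega_j$ with $\omega_j'$, and then applying Girsanov's theorem given $\Gc$, we find
\[
\E[\iota_j\Delta_j\cdot\Phi]=-\E\big[\iota_j\Delta_j\cdot\phi(U_S^{(j)}(t))\big]=-\E\big[L_j(t)\,\iota_j\Delta_j\cdot\phi(\check V_S(t))\big]=-\E[L_j(t)\,\iota_j\Delta_j\cdot\Phi].
\]
Averaging the first and last expressions and summing over $j$ gives
\[
\sum_{j\notin S}\E[\iota_j\Delta_j\cdot\Phi]=\tfrac12\E[\Xi\cdot\Phi],\qquad\Xi:=\sum_{j\notin S}\iota_j\Delta_j\,(1-L_j(t)).
\]
Because the $\Delta_j$ are $\Gc$-measurable, $\Xi$ is a single stochastic integral:
\[
\Xi=\sum_{l\in T}\int_0^t\Big(\sum_{j\notin S}\iota_jL_j(s)\,\Delta_j\,u_l^j(s)^\top\Big)dB_l(s).
\]
It\^o's isometry, the conditional Minkowski inequality, \eqref{eq:Delta} and \eqref{eq:ubar} yield
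\[
\E|\Xi|^2\le e\sum_{l\in T}\int_0^t\E\Big(\sum_{j\notin S}|\Delta_j|\,\bar u^j_l(s)\Big)^2ds\le C\sum_{l\in T}\Big(\sum_jN_{ij}N_{lj}\Big)^2=C\sum_{l\in T}(N^2)_{il}^2.
\]
Together with \eqref{eq:large}, this bounds the last term of \eqref{eq:decomp}. Taking the supremum over $\phi$ and using \eqref{eq:step1} proves \eqref{eq:key}.

\smallskip\noindent\emph{Step 5: only paths of length one and two matter.}
Let $\mathsf V$ be the matrix formed by the columns of $w$ with index in $S$, and let $\Pi:=\mathsf V\mathsf V^\top$. For any symmetric matrix $\mathsf B$,
\[
\|\mathsf V^\top\mathsf B\mathsf V\|_{\HS}^2=\operatorname{tr}(\mathsf B\Pi\mathsf B\Pi)\le\|\mathsf B\|_{\rm op}^2\|\Pi\|_{\HS}^2=\|\mathsf B\|_{\rm op}^2\sum_{i,l\in S}(w^2)_{il}^2.
\]
We apply this to $N=w+\theta wRw$ and $N^2=wR^2w$. Summing \eqref{eq:key} over $i\in S$ then gives
\begin{equation}\label{eq:key2}
\|\E[Z_S^\circ(X)\,|\,X_S(t)]\|_2^2\le C\sum_{i\in S}\alpha_i^2+C\sum_{i,l\in S}\gamma_{il}^2.
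\end{equation}

\smallskip\noindent\emph{Step 6: the one-particle errors.}
By \eqref{eq:key2} with $S=\{i\}$ and by \eqref{eq:ZZ}, we have $\|\E[Z_i(X)\,|\,X_i(t)]\|_2\le C\alpha_i+K(wz)_i$ for all $t$. Lemma \ref{lem:perturb}(b) gives $z\le C\alpha+\theta wz$. The vector $z$ is finite, so iteration gives $z\le CR\alpha$, and hence $wz\le C\beta$. Thus $|Z_i-Z_i^\circ|\le C\beta_i$, and the proposition follows from \eqref{eq:key2}.
\end{proof}

\subsection{Proofs for Section \ref{sec:annealed}}\label{sec:pf-annealed}

The randomness of the graph typically perturbs each drift by $m^{-1/2}$. We first show that only a part of size $1/m$ can be inferred from the positions of all the particles.

\begin{Lemma}\label{lem:edge}
For all $i\in[n]$ and $t\ge0$, $\|\E[A^w_i(X(t))-A^a_i(X(t))\,|\,X(t)]\|_2\le C/m$.
\end{Lemma}

\begin{proof}
Only case (ii) needs a proof. Write $p_{ij}:=pg_{ij}$ and $b_{ij}:=b(X_i(t),X_j(t))$. By \eqref{eq:Eij},
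\begin{equation}\label{eq:edge}
A^w_i(X(t))-A^a_i(X(t))=\frac1m\sum_j\one_{E_{ij}}(\xi_{ij}-p_{ij})b_{ij}-\frac1n\sum_jg_{ij}\one_{E_{ij}^c}b_{ij}.
\end{equation}
By Proposition \ref{prop:moments}, applied given the graph, the last sum has $L^2$ norm at most $Ce^{-cm}\le C/m$.

Let $\Phi=\phi(X(t))$ with $\phi$ bounded and $\|\Phi\|_2\le1$. Fix $j$ and condition on the collection $\xi^-$ of all edge variables except $\xi_{ij}$. Suppose that $E_{ij}$ occurs. The two values of $\xi_{ij}$ then give admissible matrices that differ only in the entries $(i,j)$ and $(j,i)$, by $1/m$. Let $P^0,P^1$ be the corresponding laws of $X(t)$. By Proposition \ref{prop:moments} and Lemma \ref{lem:perturb}(a), $\hel(P^0,P^1)\le C/m$. Hence \eqref{eq:holder} gives
\begin{align*}
\big|\E[(\xi_{ij}-p_{ij})b_{ij}\cdot\Phi\,|\,\xi^-]\big|&=p_{ij}(1-p_{ij})\Big|\int b(x_i,x_j)\cdot\phi(x)\,(P^1-P^0)(dx)\Big|\\
&\le\frac Cm\,p_{ij}(1-p_{ij})\,\|\phi\|_{L^2(P^0+P^1)}\\
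&\le\frac{C\sqrt p}m\,\E\big[(p+\xi_{ij})|\Phi|^2\,\big|\,\xi^-\big]^{1/2}.
\end{align*}
Multiply by $\one_{E_{ij}}$, take expectations and sum over $j$. Since $\sum_j\one_{E_{ij}}(p+\xi_{ij})\le(1+\Lambda)m$, the Cauchy--Schwarz inequality bounds the result by $Cm^{-1}\sqrt{np}\,\sqrt{(1+\Lambda)m}\le C$. So the conditional expectation of the first term in \eqref{eq:edge} has $L^2$ norm at most $C/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:annealed}]
Put $\eps:=k/n+\sqrt k/m$. In this proof $Z$ denotes the drift error for the deterministic matrix $a$.

(a) By Lemma \ref{lem:perturb}(b), it suffices to prove that for every $t$,
\begin{equation}\label{eq:annealed-drift}
\big\|\E[A^w_S(X(t))\,|\,X_S(t)]-F^a_S(t,X_S(t))\big\|_2\le C\eps.
\end{equation}
By Lemma \ref{lem:edge}, this reduces to
\begin{equation}\label{eq:annealed-Z}
\|\E[Z_S(X)\,|\,X_S(t)]\|_2\le C\eps,
\end{equation}
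which involves only the law of $X(t)$. By the mimicking theorem and Lemma \ref{lem:edge}, we may replace $X$ by a process $\tilde X$ with the same time marginals such that
\[
d\tilde X=(A^a(\tilde X)+\rho)\,ds+\sigma\,d\tilde B,\qquad\max_l\|\rho_l\|_{2,*}\le C/m.
\]
Let $V$ solve $dV=A^a(V)\,ds+\sigma\,d\tilde B$ with $V(0)=\tilde X(0)$. This is system \eqref{eq:system} for the matrix $a$, for which $\gamma_{ij}\le2/n$. Proposition \ref{prop:drift} and \eqref{eq:Z4} give
\begin{equation}\label{eq:V}
\|\E[Z_S(V)\,|\,V_S(t)]\|_2\le Ck/n,\qquad\E|Z_S(V)|^4\le Ck^2/n^2.
\end{equation}

Apply Lemma \ref{lem:steer} with $T=S$, $y=(\tilde X-V)_S$, and $\bar e=\Rc\eta$ from Lemma \ref{lem:compare}. Here $\|\bar e_l\|_{2,*}\le C/m$ for all $l$, and $\|y_l'\|_{2,*}\le C/m$ for $l\in S$. We obtain $\check V_S(t)=\tilde X_S(t)$ and $\E\int_0^t|u|^2ds\le Ck/m^2$. By \eqref{eq:ZLip}, at time $t$,
\begin{equation}\label{eq:close}
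\|Z_S(\tilde X)-Z_S(V)\|_2+\|Z_S(\check V)-Z_S(V)\|_2\le C\sqrt k/m.
\end{equation}
Let $P:=\Law(\check V(t))$ and $Q:=\Law(V(t))$. By \eqref{eq:hel} and Lemma \ref{lem:girsanov}, $\hel^4(P,Q)\le C\eps^2$.

Put $Z^\flat:=Z_S\one\{|Z_S|\le1\}$. The elementary inequality $|x+x'|^2\wedge|x+x'|^4\le16(|x|^4+|x'|^2)$, with \eqref{eq:V} and \eqref{eq:close}, gives
\[
\|Z_S-Z^\flat\|_{L^2(P+Q)}^2+\|Z^\flat\|_{L^4(P+Q)}^4=\int|Z_S|^2\wedge|Z_S|^4\,d(P+Q)\le C\eps^2.
\]
Now apply \eqref{eq:stable} to $Z^\flat$, with $\pi(x)=x_S$. Its first term is at most $C\eps$ by \eqref{eq:V}, and its second term is at most $C\eps^{1/2}\eps^{1/2}$. Hence $\|\E[Z_S(\check V)\,|\,\check V_S(t)]\|_2\le C\eps$. Since $\check V_S(t)=\tilde X_S(t)$, \eqref{eq:close} now gives \eqref{eq:annealed-Z}.

(b) By \cite[Corollary 3.1(b)]{BW} and Condition \ref{cond:Lip}, the function $v\mapsto G(\frac in,v)\int b(x,y)\,\bar\mu_{v,t}(dy)$ is bounded by $C(1+|x|)$ and is $C(1+|x|)$-Lipschitz on each $I_r$. Comparing its integral with the Riemann sum gives
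\[
|F_i^a(t,x)-\bar F_{i/n}(t,x)|\le\frac{C(1+|x|)}n+Kz,\qquad z:=\max_j\sup_{t\ge0}W_2(Q^a_{\{j\},t},\bar\mu_{j/n,t})<\infty.
\]
Lemma \ref{lem:compare} for $0$-drifts gives $z\le C/n+\theta z$, so $z\le C/n$. Therefore \eqref{eq:annealed-drift} also holds with $\bar F_{i/n}$ in place of $F_i^a$, and Lemma \ref{lem:perturb}(b) applies again.
\end{proof}

\subsection{Proofs for Section \ref{sec:Euler}}\label{sec:pf-Euler}

\begin{proof}[Proof of Theorem \ref{thm:Euler}]
Let $h\le1$ and $\rho(s):=A^w(X^h(s_h))-A^w(X^h(s))$, so that
\[
(X^h-X)'=A^w(X^h)-A^w(X)+\rho.
\]
Put $z:=\max_i\sup_{s\le t_0}\|X_i^h(s)\|_2<\infty$. Then $\|\rho_i(s)\|_2\le C(\sqrt h+hz)$ for $s\le t_0$. Lemma \ref{lem:compare} and Proposition \ref{prop:moments} give $z\le C+Chz$. Hence, for a small enough $h_0$ and all $h\le h_0$, each $X_i^h$ and its drift are bounded in $L^2$, uniformly in time.

Apply Lemma \ref{lem:quad} to $f(X^h_i)$ and to each $b(X_i^h,X_j^h)$, and sum with the weights $w_{ij}$. This gives $\|\int_r^t\rho_i\,ds\|_2\le Ch(1+t-r)$ for all $r\le t$. Therefore
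\[
J_i(t):=\int_0^te^{-(t-s)}\rho_i(s)\,ds=e^{-t}\int_0^t\rho_i\,ds+\int_0^te^{-(t-r)}\Big(\int_r^t\rho_i\,ds\Big)dr
\]
satisfies $\|J_i\|_{2,*}\le Ch$. For $U:=X^h-J$ we have
\[
(U-X)'=A^w(U)-A^w(X)+\big[A^w(X^h)-A^w(U)+J\big].
\]
Each component of the bracket has $L^2$ norm at most $Ch$. By Lemma \ref{lem:compare}, $\|U_i-X_i\|_{2,*}\le Ch$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unpruned}]
(a) By \eqref{eq:Eij}, $\PP(\mathcal D^c)\le ne^{-cm}\le n^{-2}$, and on $\mathcal D$ the two choices of weights agree. For the weights \eqref{eq:pruned}, the second moments of $X_i$ and $X_i^h$ given the graph are uniformly bounded. By convexity of $W_2^2$, conditioning on $\mathcal D$ moves the law of $k$ particles by at most $C\sqrt{k\PP(\mathcal D^c)}\le C\sqrt k/n$.

(b) Call a vertex $i$ \emph{good} if $D_i\le\Lambda m$, and \emph{bad} otherwise. Fix $c'\in(2\Lambda K,c_0)$, and put $\vartheta:=\Lambda K/(c'-\Lambda K)<1$. For small $h_0$, the map $x\mapsto x+sf(x)$ is $(1-c's)$-Lipschitz for all $s\le h_0$. Let $\psi\in[0,1]^n$ be the solution, obtained by iteration from zero, of
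\[
\psi_i=1\quad(i\text{ bad}),\qquad\psi_i=\frac{\vartheta}{\Lambda m}\sum_j\xi_{ij}\psi_j\quad(i\text{ good}).
\]
Let $e_i(t)$ be the distance between the $i$-th coordinates of the Euler schemes for the two choices of weights, driven by the same data. For good $i$, a grid point $r$ and $0\le s\le h$,
\[
e_i(r+s)\le\big(1-(c'-\Lambda K)s\big)e_i(r)+\frac sm\Big(K\sum_{j\text{ good}}\xi_{ij}e_j(r)+\|b\|_\infty\sum_{j\text{ bad}}\xi_{ij}\Big).
\]
By induction, $e_i\le\|b\|_\infty\psi_i/K$ for good $i$. In the same way, $e_i\le\|b\|_\infty D_i/(c'm)$ for bad $i$.

Each iterate in the construction of $\psi$ is non-decreasing in $\xi$. So $\E\psi_i$ is at most its value for $g\equiv1$, and that value does not depend on $i$. Summing the equation for $\psi$ over the good vertices gives
\[
(1-\vartheta)\sum_{i\text{ good}}\psi_i\le\sum_{j\text{ bad}}\frac{D_j}m.
\]
The moments of $D_j/m$ are bounded, so \eqref{eq:Eij} yields $\E\psi_i\le Ce^{-cm}$. It follows that $\|e_i\|_{2,*}\le Ce^{-cm}\le C/m$. Letting $h\to0$ for each fixed graph gives the same bound for the two continuous-time systems. The triangle inequality finishes the proof.
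\end{proof}

\appendix

\section{A quadrature estimate}

For smooth $\psi$ the following bound is a consequence of It\^o's formula. For Lipschitz $\psi$ we obtain it from a discrete Poisson equation.

\begin{Lemma}\label{lem:quad}
Let $d\Theta=\mathsf a\,ds+\Sigma\,dB$ in $\R^\ell$, where $\Sigma$ is a constant $\ell\times\ell$ matrix and $\mathsf a$ is adapted with $\|\mathsf a\|_{2,*}<\infty$. Let $\psi$ be Lipschitz. For $h\le1$ and $0\le r\le t\le r+1$,
\[
\Big\|\int_r^t\big(\psi(\Theta(s))-\psi(\Theta(s_h))\big)\,ds\Big\|_2\le Ch.
\]
Here $C$ depends only on the dimensions, $\Sigma$, $\|\mathsf a\|_{2,*}$ and the Lipschitz constant of $\psi$.
\end{Lemma}

\begin{proof}
Let $\mathsf T_s\psi(x):=\int\psi(x+\Sigma y)\,\mathsf g_s(y)\,dy$, where $\mathsf g_s$ is the density of $B(s)$. We have $\int\partial_s^2\mathsf g_s\,dy=0$, and by scaling $\int|\partial_s^2\mathsf g_s|\,dy=Cs^{-2}$ and $\int|y||\partial_s^2\mathsf g_s|\,dy=Cs^{-3/2}$. So $\partial_s^2\mathsf T_s\psi$ is bounded by $Cs^{-3/2}$ and is $Cs^{-2}$-Lipschitz. Define the Lipschitz function
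\[
\Gamma:=\frac1h\int_0^h\mathsf T_s\psi\,ds-\frac12(\psi+\mathsf T_h\psi).
\]
For $l\ge1$, the error formula for the trapezoidal rule reads
\[
\mathsf T_{lh}\Gamma=-\frac1{2h}\int_0^hs(h-s)\,\partial_s^2\mathsf T_{lh+s}\psi\,ds.
\]
Hence $\mathsf T_{lh}\Gamma$ is bounded by $C\sqrt h\,l^{-3/2}$ and is $Cl^{-2}$-Lipschitz. The series in $\varphi:=\frac12\psi-\sum_{l\ge0}\mathsf T_{lh}\Gamma$ therefore converges uniformly, $\varphi$ is $C$-Lipschitz, and
\begin{equation}\label{eq:poisson}
\mathsf T_h\varphi-\varphi=\frac12(\mathsf T_h\psi-\psi)+\Gamma=\frac1h\int_0^h(\mathsf T_s\psi-\psi)\,ds.
\end{equation}

For a grid interval $[lh,(l+1)h]$ contained in $[r,t]$, put
\[
\Upsilon_l:=\int_{lh}^{(l+1)h}\big(\psi(\Theta(s))-\psi(\Theta(lh))\big)\,ds-h\big(\varphi(\Theta((l+1)h))-\varphi(\Theta(lh))\big).
\]
Then $\|\Upsilon_l\|_2\le Ch^{3/2}$. Replacing $\Theta(s)$ by $\Theta(lh)+\Sigma(B(s)-B(lh))$ changes $\Upsilon_l$ by at most $Ch^2$ in $L^2$. After this replacement, its conditional mean given the past at time $lh$ vanishes, by \eqref{eq:poisson}. There are at most $1/h$ such intervals, so orthogonality gives
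\[
\Big\|\sum_l\Upsilon_l\Big\|_2\le Ch^{3/2}h^{-1/2}+Ch^2h^{-1}\le Ch.
\]
The terms containing $\varphi$ telescope to a variable with $L^2$ norm at most $Ch$. The at most two incomplete grid intervals contribute $Ch^{3/2}$.
\end{proof}

\end{document}
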